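# ON SUMS OF TWISTED HECKE SERIES IN SHORT INTERVALS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\chi$ be a primitive non-real character to a squarefree modulus $q\le K^{25/16}$. It is proved that
$$\sum_{K\le\kappa_j\le K+G}|H_j(\tfrac12,\chi)|^4\ll_\varepsilon (qKG)^{1+\varepsilon}$$
for $(qK)^{1/3}\le G\le K$. Here $H_j(s,\chi)$ runs over the twisted Hecke series of the Maass newforms of level dividing $q$, with eigenvalues $\kappa_j^2+\frac14$. The Weyl bound $H_j(\frac12,\chi)\ll_\varepsilon(q\kappa_j)^{1/3+\varepsilon}$ follows for $q\le\kappa_j^{25/16}$.

**Résumé.** Soit $\chi$ un caractère primitif non réel de module $q\le K^{25/16}$ sans facteur carré. On démontre la majoration ci-dessus pour $(qK)^{1/3}\le G\le K$. Il en résulte la borne de Weyl $H_j(\frac12,\chi)\ll_\varepsilon(q\kappa_j)^{1/3+\varepsilon}$ pour $q\le\kappa_j^{25/16}$.

## 1. Introduction and statement of results

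This paper estimates the fourth moment of twisted Hecke series over short intervals of the spectrum. The estimate gives a bound of Weyl's strength, jointly in the modulus and the eigenvalue, for characters which are not real. We first fix the notation and recall what is known.

Let $q$ be squarefree, and let
$$\psi_j(x+iy)=\sqrt y\sum_{n\ne0}t_j(n)K_{i\kappa_j}(2\pi|n|y)e(nx)\qquad(t_j(1)=1)$$
run over the Maass newforms with trivial character whose level divides $q$. The $t_j(n)$ are real, and $t_j(-n)=\pm t_j(n)$. For a primitive character $\chi$ modulo $q$ put
$$H_j(s,\chi)=\sum_{n\ge1}t_j(n)\chi(n)n^{-s}\qquad(\Re s>1).$$
This function is entire and has conductor $q^2$, so the convexity bound is $H_j(\frac12,\chi)\ll_\varepsilon(q\kappa_j)^{1/2+\varepsilon}$.

For $q=1$, Ivić [6] estimated the cubic moment over intervals of length $K^\varepsilon$ and deduced
$$H_j(\tfrac12)\ll_\varepsilon\kappa_j^{1/3+\varepsilon}.\tag{1.1}$$
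Conrey and Iwaniec [4] obtained the exponent $\frac13$ in the $q$-aspect for real $\chi$. Young [19] united the two results by proving
$$H_j(\tfrac12,\chi)\ll_\varepsilon(q\kappa_j)^{1/3+\varepsilon}\qquad(\chi\text{ real}).\tag{1.2}$$
Petrow and Young [15] treated the twists by $\chi$ of forms with character $\bar\chi^2$. All these proofs need nonnegative central values. When $\chi$ is not real, $H_j(\frac12,\chi)$ is a complex number and the cubic moment gives no bound for it. In that case Blomer and Harcos [2] proved, for forms of level one and some constant $c$,
$$H_j(\tfrac12,\chi)\ll_\varepsilon\kappa_j^{c}\,q^{3/8+\varepsilon}.\tag{1.3}$$

Jutila [9] gave a second proof of (1.1), from the fourth moment over intervals of length $K^{1/3}$. We extend his estimate to twists. Let $\theta$ be such that the nonzero Laplace eigenvalues of all congruence subgroups are at least $\frac14-\theta^2$. By Kim and Sarnak [13], $\theta=\frac7{64}$ is permissible.

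**THEOREM.** *Let $t\in\mathbb R$ and $A_0>0$ be fixed. Let $\chi$ be a primitive non-real character to a squarefree modulus $q\le K^{A_0}$. Then*
$$\sum_{K\le\kappa_j\le K+G}|H_j(\tfrac12+it,\chi)|^4\ll_\varepsilon K^\varepsilon\bigl(qKG+q^{3/2}K^{3/2}G^{-1/2}+q^{3/2}K^{2\theta}G\bigr)\tag{1.4}$$
*for $K^{1/3}\le G\le K$.*

The first term dominates if $G\ge(qK)^{1/3}$ and $q\le K^{2-4\theta}$. This gives the Lindelöf hypothesis on average.

**Corollary 1.** If $q\le K^{25/16}$ and $(qK)^{1/3}\le G\le K$, the sum in (1.4) is $\ll_\varepsilon(qKG)^{1+\varepsilon}$.

Keeping one term, and using (1.2) for real characters, we obtain

**Corollary 2.** For every primitive character $\chi$ to a squarefree modulus $q\le\kappa_j^{25/16}$,
$$H_j(\tfrac12,\chi)\ll_\varepsilon(q\kappa_j)^{1/3+\varepsilon}.\tag{1.5}$$

For larger $q$ take $G=K^{1-4\theta/3}$ in (1.4), and use (1.3) once $q>\kappa_j^{c/\varepsilon}$. This yields

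**Corollary 3.** If $\psi_j$ has level one, then for all squarefree $q$ and all primitive $\chi$,
$$H_j(\tfrac12,\chi)\ll_\varepsilon(q\kappa_j)^\varepsilon\bigl((q\kappa_j)^{1/3}+q^{3/8}\kappa_j^{103/384}\bigr).$$

No factorization of $q$ is required, and for non-real characters of prime modulus (1.5) appears to be new. Selberg's conjecture $\theta=0$ would extend it to $q\le\kappa_j^2$. We do not lower the exponent $\frac13$ in (1.1), and for bounded $\kappa_j$ we do not improve (1.3).

We bound a triple product by the Cauchy–Schwarz inequality and then regroup the four resulting factors. This idea comes from Bernstein–Reznikov [1], Venkatesh [17] and Michel–Venkatesh [14]. Blomer, Jana and Nelson [3] reached the Weyl exponent for triple products in the spectral aspect. Yang [18] recently used a fourth moment to dispense with positivity for simple supercuspidal ramification, and Khan [12] found another hybrid instance of the Weyl bound for twists.

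The difficulty here is that a prime modulus offers no intermediate scale corresponding to Jutila's length $K^{1/3}$. We use Deligne's theorem at the primes dividing $q$, which leaves a loss of $q^{1/2}$. We recover this loss at the infinite place, by lengthening the interval and averaging along a horocycle.

## 2. Beginning of proof

Fix a small $\eta>0$ and let $K$ be large. We write $X\prec Y$ for $X\ll K^{O(\eta)}Y$. A quantity is *negligible* if it is $O(K^{-C})$ for every $C$.

A smooth function is *admissible* if it lies in a set, independent of our parameters, whose members are supported in one compact set and have each derivative uniformly bounded. Radial variables range over $(0,\infty)$. The set may be enlarged finitely many times. By Fourier series, an admissible function of several variables is $\sum_{m\ge1}c_mw_m$, where $|c_m|\le m^{-2}$ and the $w_m$ are products of admissible functions of one variable. The $w_m$ depend only on the set. We call this *separating variables*.

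At the cost of a factor $K^{O(\eta)}$ we may suppose that
$$K^{1/3+\eta}\le G\le K^{1-\eta},\qquad|\kappa_j-K|\le GK^{-\eta}.\tag{2.1}$$
Put
$$S_j(w)=\sum_{c,k\ge1}\frac{t_j(ck)\chi(c)\bar\chi(k)}{\sqrt{ck}}\;w\Bigl(\frac{\sqrt{ck}}N,\sqrt{\frac ck}\Bigr).$$
Apply the approximate functional equation [8, Theorem 5.3] and a smooth dyadic partition. Expanding the squared modulus of each part by the Hecke relations gives
$$|H_j(\tfrac12+it,\chi)|^4\prec1+\sum_N\sup_w|S_j(w)|^2.\tag{2.2}$$
Here $w$ is admissible, and $N$ runs over powers of two with $1\ll N\le qK^{1+\eta}$. We fix $N$ and express $S_j(w)$ as an integral.

Let $\mathbf G=SL_2(\mathbb R)$ and $\Gamma=SL_2(\mathbb Z)$ act on row vectors, and let $v\wedge v'$ denote the determinant. Put
$$n(u)=\begin{pmatrix}1&u\\0&1\end{pmatrix},\qquad\bar n(u)=\begin{pmatrix}1&0\\u&1\end{pmatrix},\qquad a(y)=\begin{pmatrix}y^{1/2}&0\\0&y^{-1/2}\end{pmatrix}.$$
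Integrals of automorphic functions are taken over $\Gamma(q)\backslash\mathbf G$ with total mass one.

Write $\kappa=\kappa_j$. For a smooth even function $\phi$ on $\mathbb R^2\setminus\{0\}$, homogeneous of degree $-1-2i\kappa$, let
$$F_\phi(g)=\sum_{n\ne0}t_j(n)|n|^{-i\kappa}\int_{\mathbb R}\phi((1,u)g)e(-nu)\,du.$$
For $\phi(v)=|v|^{-1-2i\kappa}$ this equals $2\pi^{1/2+i\kappa}\psi_j(gi)/\Gamma(\frac12+i\kappa)$. The map $\phi\mapsto F_\phi$ commutes with right translations, and the $\phi$ form an irreducible unitary representation. Hence every $F_\phi$ is a cusp form on $\Gamma_0(q)\backslash\mathbf G$ with the Hecke eigenvalues of $\psi_j$. Iwaniec's bound [7] for the norm of $\psi_j$ gives
$$\int|F_\phi|^2\prec\int_{\mathbb R}|\phi(1,u)|^2\,du.\tag{2.3}$$

Let $P=\mathbb P^1(\mathbb Z/q\mathbb Z)$. Represent each point by a fixed vector, compatibly with the Chinese remainder theorem. If $v\in\mathbb Z^2$ and $v\equiv k\mathbf y\pmod q$ with $(k,q)=1$, write $v\in\mathbf y$ and $\varrho(v)=\chi^2(k)$. Define vectors indexed by $P$ by
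$$A_{\mathbf x}(g)=\sum_{\substack{v\in\mathbf x\\v\ \mathrm{primitive}}}\Phi_1(vg),\qquad B_{\mathbf y}(g)=\sum_{v\in\mathbf y}\varrho(v)\Phi_2(vg),\qquad C_{\mathbf z}(g)=F_\phi(a(1/q)\gamma g),\tag{2.4}$$
where $\gamma\in\Gamma$ and $(1,0)\gamma\in\mathbf z$. Further put
$$\mathcal X(\mathbf x,\mathbf y,\mathbf z)=\chi(\mathbf x\wedge\mathbf y)\chi(\mathbf y\wedge\mathbf z)\bar\chi(\mathbf x\wedge\mathbf z),$$
$$D_{\mathbf z}=\sum_{\mathbf x,\mathbf y}\mathcal X(\mathbf x,\mathbf y,\mathbf z)A_{\mathbf x}B_{\mathbf y},\qquad I_j=\int\sum_{\mathbf z}D_{\mathbf z}C_{\mathbf z}.$$
The last integrand is $\Gamma$-invariant.

To choose $\Phi_1,\Phi_2,\phi$, fix a smooth $\beta\ge0$, supported in $[-1,1]$ and equal to $1$ near $0$. Let
$$R_2=\sqrt{qK/2\pi},\qquad R_1=N/R_2,\qquad\Lambda=\min(\kappa,K^{2+\eta}G^{-2}),\qquad Z=K^{1+\eta}/(G\Lambda).$$
Then $Z\ll K^{-\eta}$ and $\Lambda Z^2\ge K^\eta$. For admissible $\omega_1,\omega_2$ and $r,z>0$ set
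$$\Phi_1(r(x,1))=r^{-1}\omega_1(r/R_1)f(x),\qquad\Phi_2(r(1,y))=r^{-1}\omega_2(r/R_2)f(y),$$
$$f(x)=\beta(Gx)e^{iKx},\qquad\phi(1,z)=z^{-i\kappa}e^{-\frac12i\Lambda\log^2z}\beta(Z^{-1}\log z).$$
These functions vanish in all other directions, except that $\phi$ is even. Note that $D$ does not depend on $j$. We write $I_j=I_j(w)$ for $w=\omega_1\otimes\omega_2$, and extend $I_j(w)$ to all admissible $w$ by linearity.

**Lemma 1.** *There is a number $c_j$, with $|c_j|\asymp q^{1/2}G^{-2}\Lambda^{-1/2}$, such that for admissible $w$*
$$c_j^{-1}I_j(w)=S_j(w)+K^{-\eta}S_j(w')$$
*up to a negligible error, where $w'$ is admissible.*

*Proof.* We may take $w=\omega_1\otimes\omega_2$. Unfolding the sum in $A$ leaves the vector $(0,1)$ and an integral over $n(\mathbb Z)\backslash\mathbf G$. Only the points $\mathbf z=(1,b)$ contribute. We have $\mathcal X((0,1),(c,d),(1,b))=\chi(c)\chi(cb-d)$ and
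$$C_{(1,b)}(g)=q^{-1/2+i\kappa}\sum_{n\ne0}t_j(n)|n|^{-i\kappa}e(nb/q)\int\phi((1,u')g)e(-nu'/q)\,du'.$$
The supports force $c>0$. The sum over $b$ equals $\tau(\chi)\chi^2(c)\bar\chi(n)e(n\bar cd/q)$, where $\tau(\chi)$ is the Gauss sum. By Poisson's formula,
$$\sum_d\Phi_2((c,d)g)e(n\bar cd/q)=c\sum_{k\equiv n\bar c\ (q)}\int\Phi_2(c(1,u)g)e(cku/q)\,du.$$
Integration over $n(\mathbb Z)\backslash n(\mathbb R)$ now selects $n=ck$.

Parametrize $n(\mathbb R)\backslash\mathbf G$ by $(0,1)g=r(x,1)$, with measure $r\,dr\,dx$. Write
$$(1,u)g=\frac{(1,y)}{r(1-xy)},\qquad(1,u')g=\frac{(1,z)}{r(1-xz)}.$$
Then $du=r^{-2}(1-xy)^{-2}dy$, and similarly for $du'$. Also
$$u'-u=\Delta r^{-2},\qquad\Delta=\frac{z-y}{(1-xy)(1-xz)}.$$
Replace $r$ by the variable $\xi=|ck|\Delta/(qr^2)$. Apart from an absolute constant, we obtain
$$I_j(w)=\tau(\chi)\sum_{c\ge1}\sum_{k\ne0}\frac{t_j(ck)\chi(c)\bar\chi(k)}{\sqrt{|ck|}}\,\mathcal W(c,k),$$
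where
$$\mathcal W=\iiint\frac{f(x)f(y)\phi(1,z)\,\mathcal V}{\sqrt{(z-y)(1-xy)(1-xz)}}\Bigl(\frac{(z-y)(1-xz)}{1-xy}\Bigr)^{i\kappa}dx\,dy\,dz,$$
$$\mathcal V=\int_0^\infty\xi^{-1/2-i\kappa}e(-\xi\operatorname{sgn}k)\,\omega_1\Bigl(\frac r{R_1}\Bigr)\omega_2\Bigl(\frac c{r(1-xy)R_2}\Bigr)d\xi.$$
Here $c\asymp N$ and $\xi\asymp K|k|/N$. Partial integration discards all terms except those with $-k\asymp N$. For these, the saddle point $\xi=\kappa/2\pi$ gives
$$\mathcal V=\gamma_\kappa\,w\bigl(\sqrt{|ck|}/N,\sqrt{c/|k|}\bigr)+O(K^{-\eta}),\qquad|\gamma_\kappa|=1.$$
Moreover $\mathcal V$ has bounded derivatives in $x,y,z$.

With $z=e^\zeta$, the phase in $\mathcal W$ is $\kappa\mathcal P-\frac12\Lambda\zeta^2+(K-\kappa)(x+y)$, where
$$\begin{aligned}\mathcal P&=\log(1-ye^{-\zeta})+\log(1-xe^\zeta)-\log(1-xy)+x+y\\&=-\zeta(x-y)-\tfrac12(x-y)^2+O\bigl(G^{-1}(G^{-1}+|\zeta|)^2\bigr).\end{aligned}$$
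All $\zeta$-derivatives of $\kappa\mathcal P$ are $\ll K/G=\Lambda ZK^{-\eta}$. So there is one saddle point $\zeta\ll ZK^{-\eta}$, and the second derivative there is $-\Lambda(1+O(K^{-\eta}))$. The value of the phase at this point is
$$\tfrac12\kappa(\kappa/\Lambda-1)(x-y)^2+O(KG^{-3}+G/K+K^{-\eta})\ll K^{-\eta}.$$
Thus no oscillation remains in $x$ and $y$. The saddle point method gives $\mathcal W=c_j'(w+O(K^{-\eta}))$, where $|c_j'|\asymp G^{-2}\Lambda^{-1/2}$.

Applying $c\,\partial_c$ or $k\,\partial_k$ produces integrals of the same form. The asymptotic formula may therefore be differentiated, and its error term is $K^{-\eta}$ times an admissible function. ∎

Iterating Lemma 1 a bounded number of times, we find $S_j(w)=c_j^{-1}I_j(w'')+O(1)$ with $w''$ admissible. We separate variables in $w''$, which removes its dependence on $j$.

The functions $C$ belonging to distinct newforms are orthogonal, and $\int\|C\|^2\prec qZ$ by (2.3). Since $qZ|c_j|^{-2}\prec KG^3$, Bessel's inequality gives
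$$\sum_j\sup_w|S_j(w)|^2\prec qKG+KG^3\sup_{\omega_1,\omega_2}\int\|D\|^2.$$
By (2.2), the Theorem will follow from
$$\int\|D\|^2\prec G^{-2}\bigl(q+q^{3/2}K^{1/2}G^{-3/2}+q^{3/2}K^{2\theta-1}\bigr).\tag{2.5}$$

## 3. Estimates of character sums

For a matrix, $\|\cdot\|_1$, $\|\cdot\|_2$ and $\|\cdot\|_\infty$ denote the trace, Hilbert–Schmidt and operator norms.

First let $q=p$ be prime and let $\chi$ be any non-principal character. Let $U_{\mathbf x}$ be the matrix $(\mathcal X(\mathbf x,\mathbf y,\mathbf z))_{\mathbf z,\mathbf y}$. Moving $\mathbf x$ to $(0,1)$ turns its nonzero part into the circulant $(\chi(z-y))$. Also $\sum_{\mathbf x}\chi(\mathbf x\wedge\mathbf y)\bar\chi(\mathbf x\wedge\mathbf z)=0$ for $\mathbf y\ne\mathbf z$. Hence
$$\|U_{\mathbf x}\|_\infty\le\sqrt p,\qquad\sum_{\mathbf x}U_{\mathbf x}=0.\tag{3.1}$$
For a matrix $\alpha$ put
$$\mathcal O_p(\alpha)=\sum_{\mathbf x\ne\mathbf x'}\alpha_{\mathbf x\mathbf x'}U_{\mathbf x'}^*U_{\mathbf x}.$$

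**Lemma 2.** *We have $\|\mathcal O_p(\alpha)\|_2\ll p^{3/2}\|\alpha\|_2$.*

*Proof.* We must bound the operator norm of
$$\mathcal K(\mathbf x,\mathbf x';\mathbf y,\mathbf y')=\sum_{\mathbf z}\mathcal X(\mathbf x,\mathbf y,\mathbf z)\overline{\mathcal X(\mathbf x',\mathbf y',\mathbf z)}\qquad(\mathbf x\ne\mathbf x').$$
The entries with $\mathbf y=\mathbf y'$ have modulus at most $1$, so they contribute $O(p^{3/2})$.

For the other entries, let $g$ have rows $\mathbf x,\mathbf x'$ and let $h$ have rows $\mathbf y',\mathbf y$. Allowing all representatives, we obtain a kernel $\mathcal K(g,h)$ on $PGL_2(\mathbb F_p)$, invariant under simultaneous right translation. Each row and column is now repeated $p-1$ times, up to factors of modulus one. It therefore suffices to show that this kernel has norm $O(p^{5/2})$.

Decompose both sides according to the characters $e(\lambda u/p)$ and $e(\mu u/p)$ of left translation by $n(u)$. This gives blocks $\mathcal K_{\lambda\mu}$ of order $p^2-1$, with entries
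$$p^{-1}\sum_{u,u'}e\Bigl(\frac{\lambda u+\mu u'}p\Bigr)\mathcal K(n(u)g,n(u')h).\tag{3.2}$$
We shall prove that
$$\|\mathcal K_{\lambda\mu}\|_\infty\ll p^{(3+m)/2},\tag{3.3}$$
where $m$ is the number of zeros among $\lambda,\mu$. The squares of these bounds sum to $O(p^5)$, as required.

By invariance and the Bruhat decomposition, it is enough to evaluate (3.2) for $g=1$ and
$$h=\begin{pmatrix}c&0\\0&1\end{pmatrix}\qquad\text{or}\qquad h=h_c=\begin{pmatrix}0&c\\1&0\end{pmatrix}.$$
In the first case $\mathcal K=\bar\chi(c)\sum_z\bar\chi(u-z)\bar\chi(cz-u')$. So (3.2) has modulus $p$ if $\lambda=-\mu c\ne0$, and vanishes otherwise.

In the second case $\mathcal K=\sum_{z\ne0}\chi(uz)\bar\chi(u-z)\bar\chi(u')\bar\chi(u'z-c)$. Replace $u$ by $uz$ and $u'$ by $u'c/z$. Then (3.2) becomes $p^{-1}k(c)$, where
$$k(c)=\bar\chi^2(c)\sum_{z\ne0}\chi^2(z)T_1(\lambda z)T_{\bar\chi^2}(\mu c/z),\qquad T_\nu(s)=\sum_{u\ne0}\nu(u)\bar\chi(1-1/u)e(su/p).$$

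The Jacobi sum $T_\nu(0)$ has modulus at most $\sqrt p$. For any character $\nu'$ we have $\sum_{s\ne0}\nu'(s)T_\nu(s)=\tau(\nu')T_{\nu\bar\nu'}(0)$. Thus if $m\ge1$, then $k(c)\ll p^{3/2}$; for $m=2$ we use $T_1(0)=-1$. It follows that $\|\mathcal K_{\lambda\mu}\|_2\ll p^{5/2}$, which settles $m=2$.

If $m=1$, one side of the block is a Gelfand–Graev representation. Its irreducible constituents have dimension at least $p-1$. Every nonzero singular value of the block therefore has multiplicity at least $p-1$, and (3.3) follows.

If $m=0$, left translation by diagonal matrices reduces us to $\lambda=-1$, $\mu=1$. The block is then an endomorphism of the Gelfand–Graev representation. We use the following facts from [16]. This representation is multiplicity free. The Bessel function $J$ of a constituent equals $1$ at the identity and vanishes at the other diagonal elements. Finally, up to a constant of modulus one,
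$$J(h_c)=p^{-1}\mathrm{Kl}(-c),\qquad\mathrm{Kl}(s)=\sum_{\mathrm Nb=s}\nu(b)e(\operatorname{Tr}b/p).$$
Here $b$ runs over the units of $\mathbb F_p\times\mathbb F_p$ or of $\mathbb F_{p^2}$, and $\nu$ is a character of this group. Applying the block to $J$ and evaluating at the identity, we see that its eigenvalues are
$$\sum_{c\ne0}k(c)J(h_c)+O(p).\tag{3.4}$$

Express $\bar\chi(1-1/u)$ by a Gauss sum in both factors $T$. This gives $k(c)=\tau(\chi)^{-2}\mathrm{Hyp}(-c)$, where
$$\mathrm{Hyp}(s)=\sum_{x_1x_2x_3x_4=sy_1y_2\ne0}\bar\chi^2(x_4)\chi(y_1y_2)\,e\Bigl(\frac{x_1+x_2+x_3+x_4-y_1-y_2}p\Bigr).$$
The lists $(1,1,1,\bar\chi^2)$ and $(\bar\chi,\bar\chi)$ are disjoint. By Katz [11, Theorem 8.4.2], $\mathrm{Hyp}$ is, up to sign, the trace function of a geometrically irreducible lisse sheaf on $\mathbb G_m$, of rank $4$ and pure of weight $5$. By [10, Theorems 4.1.1 and 8.8.5], $\mathrm{Kl}$ comes from a lisse sheaf of rank $2$, pure of weight $1$. Both sheaves are tame at $0$ and have Swan conductor $1$ at $\infty$.

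Since an irreducible sheaf of rank $4$ has no nonzero map to a sheaf of rank $2$, their tensor product has $H^2_c=0$. Its $H^1_c$ has bounded dimension. Deligne's theorem [5] gives
$$\sum_{s\ne0}\mathrm{Hyp}(s)\mathrm{Kl}(s)\ll p^{7/2}.$$
So (3.4) is $O(p^{3/2})$. ∎

For squarefree $q$, the kernel $\mathcal X$ factors over the primes dividing $q$. Define
$$\mathcal O(\alpha)=\Bigl(\bigotimes_{p\mid q}\bigl(p\operatorname{tr}(\cdot)I+\mathcal O_p\bigr)\Bigr)(\alpha)-q\operatorname{tr}(\alpha)I.$$
This map annihilates diagonal matrices.

**Lemma 3.** *We have*
$$\|D\|^2\le q\|A\|^2\|B\|^2+\operatorname{tr}\bigl(\mathcal O(AA^*)BB^*\bigr),\tag{3.5}$$
$$\|\mathcal O(\alpha)\|_2\prec q^{3/2}\|\alpha\|_1.\tag{3.6}$$
*If $\alpha$ commutes with the permutations of $P$ induced by $\Gamma$, then*
$$\|\mathcal O(\alpha)\|_\infty\prec q\|\alpha\|_1.\tag{3.7}$$

*Proof.* For prime modulus and arbitrary vectors $b_{\mathbf x}$, (3.1) gives
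$$\Bigl\|\sum_{\mathbf x}U_{\mathbf x}b_{\mathbf x}\Bigr\|^2\le p\sum_{\mathbf x}\|b_{\mathbf x}\|^2+\sum_{\mathbf x\ne\mathbf x'}\langle U_{\mathbf x}b_{\mathbf x},U_{\mathbf x'}b_{\mathbf x'}\rangle.$$
Inequalities between nonnegative Hermitian forms may be tensored, and this proves (3.5).

Next expand $\mathcal O$ into terms indexed by $d\mid q$, $d>1$, where $\mathcal O_p$ is chosen exactly for $p\mid d$. Partial traces do not increase the trace norm. By Lemma 2, the term indexed by $d$ has Hilbert–Schmidt norm $\prec(q/d)\,(q/d)^{1/2}d^{3/2}\|\alpha\|_1$. This proves (3.6).

Finally, an invariant $\alpha$ is a linear combination of mutually orthogonal projections $\bigotimes\Pi_p$. Here $\Pi_p$ projects onto the constants or onto their complement. By (3.1),
$$\mathcal O_p(\Pi_p)=\mp(p+1)^{-1}\sum_{\mathbf x}U_{\mathbf x}^*U_{\mathbf x},$$
which has operator norm at most $p$. This gives (3.7). ∎

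## 4. Estimates of lattice sums

**Lemma 4.** *Let $1\le L\ll K$ and $R^2\prec qL$. Form $A$ and $B$ as in (2.4) from a function*
$$\Phi(r(1,y))=\omega(r/R,y)e^{\pm iLy}$$
*with $\omega$ admissible. Then $\int\|A\|^4\prec(1+R)^4$. If $R^2\asymp qL$, then also*
$$\int\|B\|^4\prec R^4,\qquad\sup_g\|B(g)\|^2\prec R^2L.$$

*Proof.* We treat $A$, allowing bounded coefficients which depend on $v$ modulo $q$. Since the measure is invariant, it suffices to bound, for each $g$, a smooth average of $\|A(g\bar n(s)a(1/\lambda))\|^4$ over $1\le\lambda\le2$ and $|s|\le s_0$. Here $s_0$ is a small constant.

The primitive vectors that occur satisfy $vg=r(1,y)$ with $r\asymp R$ and $y\ll1$. The determinant of two distinct such vectors is a nonzero integer. It is divisible by $q$ if they belong to the same point of $P$. Hence their slopes $y$ are $\gg R^{-2}$ apart, and are $\gg qR^{-2}$ apart in the latter case. In particular
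$$\|A(g)\|^2\ll(1+R^2)(1+R^2/q).\tag{4.1}$$

Expanding the fourth power gives quadruples of vectors. In each of them $v_1,v_2$ belong to one point of $P$, and so do $v_3,v_4$. The phase is
$$\pm L\lambda\mathcal F(s),\qquad\mathcal F(s)=\frac{e_1+2se_2}{1+se_1+s^2e_2}-\frac{e_1'+2se_2'}{1+se_1'+s^2e_2'},$$
where $e_1=y_1+y_3$, $e_2=y_1y_3$, $e_1'=y_2+y_4$, $e_2'=y_2y_4$.

Put $d=|e_1-e_1'|+|e_2-e_2'|$. All derivatives of $\mathcal F$ are $O(d)$, and $|\mathcal F|+|\mathcal F'|\gg d$ for $|s|\le s_0$. Partial integration in $(\lambda,s)$ therefore discards the quadruples with $d>\delta:=K^\eta/L$. The others satisfy
$$y_1-y_2+y_3-y_4\ll\delta,\qquad(y_1-y_2)(y_1-y_4)\ll\delta.$$

There are $O(1+R^2)$ choices of $v_1$. Given $v_1$, the number of pairs $v_4,v_2$ is
$$\ll\sum_{v_4}\Bigl(1+\frac{R^2}q\min\Bigl(1,\frac\delta{|y_1-y_4|}\Bigr)\Bigr)\prec1+R^2.$$
After this there are $O(1+\delta R^2/q)\prec1$ choices of $v_3$. This proves the bound for $A$.

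The vector $B$ is a sum over primitive vectors, with coefficients $\varrho(v)$, in which $\omega(r/R,y)$ is replaced by $\sum_{k\ge1}\chi^2(k)\omega(kr/R,y)$. The character $\chi^2$ is non-principal. For $r\asymp R/X$, the Pólya–Vinogradov inequality and Poisson's formula bound this sum by
$$O\bigl(\min(X,\ q^{1/2}\log q,\ q^2/X)\bigr).$$
The same bound holds for its derivatives with respect to $\log r$ and $y$. Split dyadically in $X\gg1$ and apply the first part with $R/X$ in place of $R$. Minkowski's inequality gives
$$\Bigl(\int\|B\|^4\Bigr)^{1/4}\prec R+q^{1/2}\ll R.$$
Using (4.1) instead gives the pointwise bound. ∎

A *kernel of type $(R,L)$* is a function of two vectors of the form
$$\Psi(r(1,y),r'(1,y'))=R^{-2}\omega(r/R,r'/R,y,y')e^{\pm iL(y-y')}$$
with $\omega$ admissible. It is *separated* if $|y-y'|\gg1$ on its support.

Define matrix-valued functions, linear in $\Psi$, by their values on products:
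$$\Theta_1[\Phi\otimes\bar\Phi']=\mathcal O(AA'^*),\qquad\Theta_2[\Phi\otimes\bar\Phi']=BB'^*.$$
Here $A',B'$ are formed from $\Phi'$. Let $\mathcal H$ be the $L^2$-space of matrix-valued functions on $\Gamma(q)\backslash\mathbf G$, with the Hilbert–Schmidt norm on the values. The group $\mathbf G$ acts by right translation on kernels and on $\mathcal H$, and $\Theta_1,\Theta_2$ commute with this action.

We always assume $R^2\prec qL$ for $\Theta_1$, and $R^2\asymp qL$ for $\Theta_2$. If $R$ is below a small constant, at most one primitive vector meets the support. The matrix $AA'^*$ is then diagonal, so $\Theta_1[\Psi]=0$. Otherwise we separate variables and use Lemma 4 and (3.6). In all cases
$$\|\Theta_1[\Psi]\|\prec q^{3/2},\qquad\|\Theta_2[\Psi]\|\prec1.\tag{4.2}$$

Let $\mathsf E,\mathsf F,\mathsf H$ generate $n(s),\bar n(s),a(e^{2s})$ respectively. On functions of $r(1,y)$ they act as
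$$\mathsf E=\partial_y,\qquad\mathsf F=y(r\partial_r-y\partial_y),\qquad\mathsf H=r\partial_r-2y\partial_y.$$
On kernels they act in both vectors. Thus $\mathsf E$, $L^{-1}\mathsf F$ and $L^{-1}\mathsf H$ preserve the type. Moreover $\mathsf H\Psi$ is $\mp2iL(y-y')\Psi$ plus a kernel of the same type. Let $\Omega=\mathsf H^2+2(\mathsf{EF}+\mathsf{FE})$ be the Casimir operator. Dividing by $y-y'$, we see that a separated kernel can be written as
$$\Psi=L^{-1}\mathsf H\Psi'+L^{-1}\Psi''\tag{4.3}$$
and also as
$$\Psi=L^{-2}\Omega\Psi'+L^{-1}\Psi''.\tag{4.4}$$
In each formula $\Psi',\Psi''$ are separated kernels of the same type.

**Lemma 5.** *Let $\Psi$ be separated of type $(R,L)$, with $L\ge K^\eta$.*

(i) *For admissible $\nu$ and $1\le Y\le K^2$,*
$$\Bigl\|\int\nu(s)\,n(Ys)\Theta_2[\Psi]\,ds\Bigr\|\prec Y^{-1/2}.$$

(ii) *Let $W\in\mathcal H$ be a smooth vector with $\|\Omega^kW\|\ll_kK^{C}(LK^{-\eta})^{2k}$ for all $k\ge0$, where $C$ is fixed. Then $\langle h\Theta_i[\Psi],W\rangle$ is negligible, uniformly in $h\in\mathbf G$.*

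*Proof.* For (i) we use a commutator argument of virial type. Since $n(-s)\mathsf Fn(s)=\mathsf F-s\mathsf H-s^2\mathsf E$, smooth vectors $V,V'$ satisfy
$$\langle n(s)\mathsf HV',V\rangle=\frac{\langle n(s)V',\mathsf FV\rangle+\langle n(s)\mathsf FV',V\rangle}s-s\frac d{ds}\langle n(s)V',V\rangle.\tag{4.5}$$
Put $V=\Theta_2[\Psi]$. Let $1\le X\ll Y$, and let $\sigma$ be admissible and supported where $|s|\asymp1$. Consider
$$M(\Psi',\sigma)=\int\sigma(s/X)\langle n(s)\Theta_2[\Psi'],V\rangle\,ds.$$
Insert (4.3) in $M(\Psi,\sigma)$, apply (4.5), and integrate its last term by parts. By (4.2), the fraction in (4.5) is $\prec L/X$. Therefore
$$|M(\Psi,\sigma)|\le O(K^{O(\eta)})+L^{-1}|M(\Psi',(s\sigma)')|+L^{-1}|M(\Psi'',\sigma)|.$$
The last two integrals have the same form as the first. After $O(1/\eta)$ repetitions, the trivial bound for the remainder gives $M(\Psi,\sigma)\prec1$.

The square of the norm in (i) equals $Y^{-1}\int\tilde\nu(s/Y)\langle n(s)V,V\rangle\,ds$ for an admissible $\tilde\nu$. We estimate the range $s\ll1$ trivially and split the rest dyadically. This gives (i).

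For (ii), apply (4.4) $k$ times. Each $\Omega$ may be moved onto $W$, since $\Omega$ is symmetric and commutes with $h$. Every step gains a factor $K^{-\eta}$. ∎

## 5. Completion of proof

Return to the functions $\Phi_1,\Phi_2$ of Section 2. Put $W_i=\Theta_i[\Phi_i\otimes\bar\Phi_i]$. By (3.5),
$$\int\|D\|^2\le q\int\|A\|^2\|B\|^2+\langle W_1,W_2\rangle.\tag{5.1}$$

Partition $\Phi_i\otimes\bar\Phi_i$ smoothly according to the difference of its two slopes. For powers of two $1<L\ll K/G$, this difference is $\asymp L/K$; for $L=1$ it is $O(1/K)$. Then restrict the first slope smoothly to one of $O(K/(GL))$ intervals of length $L/K$. Each piece is $(L/K)\,h\Psi$, where $\Psi$ has type $(R_i\sqrt{L/K},L)$ and is separated if $L>1$. The matrices $h$ are
$$h_1=\bar n(-x_0)\begin{pmatrix}0&-1\\1&0\end{pmatrix}a(L/K),\qquad h_2=n(-y_0)a(L/K)\tag{5.2}$$
for $i=1,2$, with $x_0,y_0\ll1/G$. Consequently
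$$W_i=\sum_LW_{i,L},\qquad W_{i,L}=G^{-1}\times\bigl(\text{an average of functions }h_i\Theta_i[\Psi]\bigr).\tag{5.3}$$
The conditions on $R$ in Section 4 hold, because $R_1^2\prec qK\asymp R_2^2$.

We first show that
$$\int\|A\|^2\|B\|^2\prec G^{-2}.\tag{5.4}$$
If $R_1^2\gg G$, rescale the slopes by $G$. Lemma 4 with $L=K/G$ bounds both $\int\|A\|^4$ and $\int\|B\|^4$ by $K^{O(\eta)}G^{-2}$, and (5.4) follows.

If $R_1^2/G$ is below a small constant, at most one vector contributes to $A(g)$. Then
$$\|A(g)\|^2=\sum_{v\ \mathrm{primitive}}|\Phi_1(vg)|^2,$$
whose integral is $O(1/G)$ by unfolding. On functions of one vector, $\Omega$ acts as $(r\partial_r)^2+2r\partial_r$. So Lemma 5(ii) applies with $W=\|A\|^2I$, and the terms $L\ge K^\eta$ of $\|B\|^2=\sum_L\operatorname{tr}W_{2,L}$ contribute negligibly. The other terms are $\prec1/G$ pointwise, by Lemma 4. This proves (5.4).

Next consider $\langle W_1,W_{2,L}\rangle$ for $L\ge K^\eta$. Put $S=G^2/K$. On functions of $r(x,1)$, the operator $\mathsf E$ is $x(r\partial_r-x\partial_x)$. On the support of $\Phi_1$ we have $Sx\ll1$ and $SKx^2\ll1$. Hence, for each $k$,
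$$(S\mathsf E)^k\Phi_1=r^{-1}\omega(r/R_1,Gx)e^{iKx}$$
with $\omega$ admissible. By (4.2), every derivative of $s\mapsto n(Ss)W_1$ has norm $\prec q^{3/2}/G$.

Fix a real smooth $\nu$ supported in $(0,1)$, with $\int\nu^2=1$. On $[0,1]$ expand
$$\nu(s)\,n(Ss)W_1=\sum_{m\in\mathbb Z}e(ms)V_m.$$
Then $\|V_m\|\prec q^{3/2}G^{-1}(1+|m|)^{-k}$ for each fixed $k$. By unitarity,
$$\begin{aligned}\langle W_1,W_{2,L}\rangle&=\int\nu^2(s)\langle n(Ss)W_1,n(Ss)W_{2,L}\rangle\,ds\\&=\sum_m\Bigl\langle V_m,\int\nu(s)e(-ms)\,n(Ss)W_{2,L}\,ds\Bigr\rangle.\end{aligned}$$
Now $n(Ss)h_2=h_2n(Ys)$, where $Y=G^2/L\gg G^3/K$. Apply Lemma 5(i), using the rapid decay of $V_m$ to absorb the derivatives of $e(-ms)$. By (5.3) we obtain
$$\langle W_1,W_{2,L}\rangle\prec G^{-2}q^{3/2}K^{1/2}G^{-3/2}.\tag{5.5}$$

There remain the terms $\langle W_{1,L_1},W_{2,L_2}\rangle$ with $L_2<K^\eta$. Since $\|\Omega^kW_{2,L_2}\|\prec L_2^{2k}$, Lemma 5(ii) discards those with $L_1\ge K^{2\eta}$. Each of the others is $G^{-2}$ times an average of
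$$\langle hV_1,V_2\rangle,\qquad V_i=\Theta_i[\Psi_i],\qquad h=h_2^{-1}h_1.$$
By (5.2), $\|h\|\gg K^{1-2\eta}$.

Let $V_i^0$ be the mean value of $V_i$. The mean of $AA'^*$ commutes with the permutations induced by $\Gamma$. Recall also that $V_1=0$ when its parameter $R$ is small. So (3.7) and Lemma 4 give
$$|\langle V_1^0,V_2^0\rangle|\le\|V_1^0\|_\infty\|V_2^0\|_1\prec q.\tag{5.6}$$

For smooth $V,V'\in\mathcal H$ of mean zero we have the standard bound for matrix coefficients (see [17, §9.1]):
$$\langle hV,V'\rangle\ll\|h\|^{2\theta-1+\eta}\bigl(\|V\|+\|(\mathsf E-\mathsf F)V\|\bigr)\bigl(\|V'\|+\|(\mathsf E-\mathsf F)V'\|\bigr).$$
It is uniform in $q$, since it depends only on the spectral gap. Together with (4.2) it gives
$$\langle h(V_1-V_1^0),V_2-V_2^0\rangle\prec q^{3/2}K^{2\theta-1}.\tag{5.7}$$

Inserting (5.4)–(5.7) in (5.1) proves (2.5). Since $\eta$ is arbitrarily small, the Theorem follows.
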